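\documentclass[12pt,centertags,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Jac}{Jac}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intent}[2]{\left\llbracket#1,#2\right\rrbracket}

\title[Kato surfaces determine H\'enon maps]{A short proof that Kato surfaces determine H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bacher proved that a generalized H\'enon map is determined up to polynomial conjugacy by its Kato surface, and up to affine conjugacy by its germ at infinity. We give a short proof of both statements, based on the area form $dz\wedge dw$. It needs no B\"ottcher coordinate, no normal form and no self-intersection number.
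\end{abstract}

\maketitle

\section{Introduction}

The behaviour at infinity of a complex H\'enon map is encoded in a compact non-K\"ahler surface, its Kato surface. The purpose of this paper is to give an elementary explanation of the fact that the map can be recovered from the surface.

The maps in question generalize the real quadratic family studied by H\'enon~\cite{Henon} in 1976. A \emph{standard H\'enon map} is an automorphism of $\C^2$ given by
\[(z,w)\mapsto(P(z)-aw,z),\qquad P\in\C[z],\quad\deg P\geq2,\quad a\in\C^*,\]
and a \emph{generalized H\'enon map} is a composition of one or more standard ones. By the work of Friedland and Milnor~\cite{FM}, every polynomial automorphism of $\C^2$ with positive entropy is conjugate to such a composition. Viewed on $\PP^2$, a generalized H\'enon map $F$ has a super-attracting fixed point $I^-$, where the $z$-axis meets the line at infinity. The points of $\C^2$ attracted to $I^-$ form the escaping set, whose analytic structure was described by Hubbard and Oberste-Vorth~\cite{HOV}.

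Kato surfaces were introduced in~\cite{Kato} and studied systematically by Dloussky~\cite{Dlo}. Each of them is built from a contracting germ which is a composition of blow-ups. Dloussky--Oeljeklaus~\cite{DO} and Favre~\cite{Fav} observed that the germ of a H\'enon map at $I^-$ is of this kind. Thus $F$ has a Kato surface $S_F$, which compactifies the space of escaping orbits. Favre asked in~\cite{Xen} to what extent $S_F$ determines $F$, and Bacher gave the complete answer.

\begin{thm}[Bacher~{\cite[Theorem~1.1]{Bac}}]\label{main}
Let $F_1,\dots,F_N$ be standard H\'enon maps and $F=F_N\circ\dots\circ F_1$. For a generalized H\'enon map $G$, the following are equivalent.
\begin{enumerate}
\item The surfaces $S_F$ and $S_G$ are biholomorphic.
\item For some $k\in\{1,\dots,N\}$, the map $G$ is affinely conjugate to
\[F^{[k]}=F_k\circ\dots\circ F_1\circ F_N\circ\dots\circ F_{k+1}.\]
\end{enumerate}
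\end{thm}

By~\cite{FM}, the second condition means that $F$ and $G$ are conjugate by a polynomial automorphism. Neighbouring rigidity results concern biholomorphisms of escaping sets~\cite{BRT,Pal,BV,MP} and holomorphic conjugacies defined on all of $\C^2$~\cite{CD}.

The only earlier proof of Theorem~\ref{main} that we know is Bacher's. We keep its division into two steps, and replace the argument in each of them. Both new arguments rest on one fact (Lemma~\ref{jac}): the local maps which intertwine $F$ and $G$ multiply the form $\omega=dz\wedge dw$ by a constant.

The first step goes from surfaces to germs. A general theorem of Dloussky, which is the only result on Kato surfaces that we use, says that the germ of $G$ is obtained by permuting cyclically the blow-ups which compose $F$. One has to see that the cut falls between two standard factors. In~\cite{Bac}, this is read from the self-intersections of the curves of $S_F$. Here we note that $\omega$ has a pole of multiplicity $3$ between two factors, and of multiplicity at least $4$ inside a factor.

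The second step goes from a local conjugacy $\phi$ at $I^-$ to an affine conjugacy, and is the main part of the proof in~\cite{Bac}. There, the germ is carried through the three stages of Favre's normalization~\cite{Fav}, the standard factors are recovered one by one from the coefficients of the normal form, and Favre's conjugacy criterion is applied. We work with $\phi$ itself. Since its Jacobian is constant, $\phi$ is asymptotic to an affine map $A$. Taylor's formula then shows that the polynomial map $G^{-1}\circ A\circ F-A$ tends to $0$ at $I^-$, so that it vanishes. Apart from the constancy of their Jacobians, this step uses only the degrees and leading terms of $F$ and $G$.

Several ingredients come from earlier work. The factorization of a standard H\'enon map into blow-ups is due to~\cite{DO,Fav}, and we follow the computation of~\cite[Section~3]{Bac}. Labelling curves at infinity by the order of $\omega$ is a usual device in polynomial dynamics~\cite{FJ}; on a Kato surface, these orders are the multiplicities of a numerically anticanonical divisor (see~\cite{FP}). Mahima and Pal~\cite{MP} used the covering of Hubbard and Oberste-Vorth to obtain expansions with an affine leading part for certain automorphisms of the escaping set of a standard H\'enon map. Finally, the degree estimate in Lemma~\ref{taylor} is the elementary one behind the Shestakov--Umirbaev inequality (see~\cite{Ven}). What we need of all this is proved below.

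Section~\ref{secKato} states Dloussky's theorem. The two steps occupy Sections~\ref{secpoles} and~\ref{secgerm}.

\subsection*{Notations}
We write $\intent{p}{q}=\{p,p+1,\dots,q\}$. Near $I^-$, we use the coordinates
\[t=1/z,\qquad s=w/z,\]
which identify $(\PP^2,I^-)$ with $(\C^2,0)$. The line at infinity is $L=\{t=0\}$, and
\[\omega=dz\wedge dw=-t^{-3}\,dt\wedge ds.\]
A \emph{unit} is a holomorphic germ of function which does not vanish at the origin. Two generalized H\'enon maps are \emph{conjugate near infinity} if their germs at $I^-$ are holomorphically conjugate.

\section{Kato surfaces}\label{secKato}

We recall the construction from~\cite{Dlo}, in a language suited to compositions.

\begin{defn}
A \emph{blow-up germ} is a germ $(\C^2,0)\to(\C^2,0)$ obtained by composing $(x,y)\mapsto(x,xy)$ on both sides with germs of biholomorphisms. A \emph{Dloussky germ} is a contracting germ of the form $f=\pi_1\circ\dots\circ\pi_n$, where $n\geq1$ and the $\pi_i$ are blow-up germs.
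\end{defn}

Such a factorization is a tower of blow-ups written in charts. Indeed, start from $B_0=\C^2$, $O_0=0$ and $\chi_0=\mathrm{id}$, and let $\Pi_i\colon B_i\to B_{i-1}$ be the blow-up of $O_{i-1}$. There are a point $O_i$ of the new exceptional curve and a local biholomorphism $\chi_i\colon(\C^2,0)\to(B_i,O_i)$ such that $\chi_{i-1}\circ\pi_i=\Pi_i\circ\chi_i$. Hence $f=\Pi\circ\sigma$, with $\Pi=\Pi_1\circ\dots\circ\Pi_n$ and $\sigma=\chi_n$. Take a small ball $B$, in suitable linear coordinates, such that $f(\overline B)\subset B$. The \emph{Kato surface} $S_f$ is obtained from $\Pi^{-1}(\overline B)\setminus\sigma(B)$ by gluing its two boundary components with $\sigma\circ\Pi$.

Dloussky attaches to each point $O_l$ the germ $\Pi_{l+1}\circ\dots\circ\Pi_n\circ\sigma\circ\Pi_1\circ\dots\circ\Pi_l$. In the chart $\chi_l$, it becomes a cyclic permutation of the factorization of $f$. His isomorphism criterion therefore reads as follows.

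\begin{thm}[Dloussky~{\cite[Subsection~3.11 and Proposition~3.16]{Dlo}}]\label{dlou}
Let $f=\pi_1\circ\dots\circ\pi_n$ and $g$ be Dloussky germs. The surfaces $S_f$ and $S_g$ are biholomorphic if and only if, for some $l\in\intent{0}{n-1}$, the germ $g$ is holomorphically conjugate to
\[\pi_{l+1}\circ\dots\circ\pi_n\circ\pi_1\circ\dots\circ\pi_l.\]
\end{thm}

\section{Poles of the area form along the blow-ups}\label{secpoles}

The aim of this section is to reduce Theorem~\ref{main} to a question on germs.

\begin{prop}\label{reduction}
With the notations of Theorem~\ref{main}, the surfaces $S_F$ and $S_G$ are biholomorphic if and only if $G$ is conjugate near infinity to some $F^{[k]}$, $k\in\intent{1}{N}$.
\end{prop}

A generalized H\'enon map $F$ satisfies $F^*\omega=\Jac(F)\,\omega$, with $\Jac(F)\in\C^*$. Write $F=(Q_F,R_F)$ and let $D\geq2$ be the product of the degrees of its factors. Then
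\begin{equation}\label{shape}
Q_F=c_Fz^D+(\text{terms of total degree}<D),\quad c_F\neq0,\qquad\deg R_F\leq D/2.
\end{equation}
This follows by induction, since one more factor changes $(Q,R)$ into $(P(Q)-aR,Q)$. In particular, $D=\deg F$. By~\eqref{shape}, the functions $t\circ F=1/Q_F$ and $s\circ F=R_F/Q_F$ are holomorphic at $I^-$, and
\begin{equation}\label{local}
t\circ F=t^D\cdot\text{unit},\qquad s\circ F=O\left(|t|^{D/2}\right).
\end{equation}
So the germ of $F$ collapses $L$ onto $I^-$, and it is contracting because its differential at $I^-$ is nilpotent. Outside $L$, it is locally invertible and takes values in $\C^2$.

\begin{lem}\label{jac}
Let $F$ and $G$ be generalized H\'enon maps, and let $\phi,\psi\colon(\PP^2,I^-)\to(\PP^2,I^-)$ be holomorphic germs such that $\psi\circ\phi=F$ and $\phi\circ\psi=G$. Then $\phi^*\omega=J\omega$ for a constant $J\in\C^*$.
\end{lem}

\begin{proof}
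We have $\phi^*\omega=J\omega$ for the meromorphic function $J=t^3\det\phi'/(t\circ\phi)^3$, where $\phi'$ is the differential in the coordinates $(t,s)$. Since $\psi\circ\phi=F$, the function $\det\phi'$ has no zero outside $L$. Neither has $t\circ\phi$: if $\phi(p)\in L$, then $F(F(p))=\psi(G(\phi(p)))=I^-$, so $p\in L$. Hence $J=t^m\cdot\text{unit}$ for some $m\in\mathbb{Z}$.

Pulling back $\omega$ by $\phi\circ F=G\circ\phi$ gives
\[\Jac(F)\cdot(J\circ F)=\Jac(G)\cdot J.\]
By~\eqref{local}, the orders of the two sides along $L$ are $mD$ and $m$, where $D=\deg F$. So $m=0$. Evaluating at $I^-$, we get $\Jac(F)=\Jac(G)$. Therefore $J=J\circ F^n$ for all $n$, and letting $n\to\infty$ gives $J\equiv J(I^-)$.
\end{proof}

For a germ of meromorphic form $\Omega=(g/h)\,dx\wedge dy$, with $g$ and $h$ coprime, let $\mu(\Omega)$ be the vanishing order of $h$ at the origin. This number is unchanged if $\Omega$ is multiplied by a non-zero constant or pulled back by a local biholomorphism. Note that $\mu(\omega)=3$.

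\begin{lem}\label{factor}
The germ at $I^-$ of a standard H\'enon map $H$ of degree $d$ is a composition $\pi_1\circ\dots\circ\pi_{2d-1}$ of blow-up germs such that
\[\mu\left((\pi_1\circ\dots\circ\pi_j)^*\omega\right)\geq4,\qquad j\in\intent{1}{2d-2}.\]
\end{lem}

\begin{proof}
Write $H=(P(z)-aw,z)$ and $U(t)=t^dP(1/t)$, which is a unit. We have $t\circ H=t\cdot(s\circ H)$ and
\[s\circ H=\frac{t^{d-1}}{U-ast^{d-1}}=\frac{t^{d-1}}{U}+t^{2d-2}\frac{as}{U\,(U-ast^{d-1})}.\]
Expand $t^{d-1}/U=\sum_ib_it^i$, so that $b_i=0$ for $i<d-1$ and $b_{d-1}\neq0$. Set
\[Y_j(x,y)=\sum_{i<j}b_ix^i+x^{j-1}y,\qquad\rho_j=(xY_j,Y_j),\qquad j\in\intent{1}{2d-1}.\]
The formula above says that $s\circ H=Y_{2d-1}(t,\eta(t,s))$, where $\eta$ is holomorphic, $\eta(0)=0$ and $\partial_s\eta(0)=a/U(0)^2\neq0$. Thus $H=\rho_{2d-1}\circ\tau$ for the local biholomorphism $\tau=(t,\eta)$. Moreover, $\rho_j=\pi_1\circ\dots\circ\pi_j$ for the blow-up germs
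\[\pi_1(x,y)=(xy,y),\qquad\pi_{i+1}(x,y)=(x,b_ix+xy),\quad i\in\intent{1}{2d-2}.\]
Absorbing $\tau$ into the last factor gives the factorization of $H$. Finally,
\[\rho_j^*\omega=-\frac{d(xY_j)\wedge dY_j}{(xY_j)^3}=-\frac{x^{j-4}}{Y_j^2}\,dx\wedge dy.\]
If $j<d$, then $Y_j=x^{j-1}y$ and $\mu(\rho_j^*\omega)=j+4$. If $d\leq j\leq2d-2$, then $Y_j=x^{d-1}\cdot\text{unit}$ and $\mu(\rho_j^*\omega)=2d+2-j\geq4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Putting end to end the factorizations of $F_N,\dots,F_1$ given by Lemma~\ref{factor}, we write $F=\pi_1\circ\dots\circ\pi_n$. This shows that generalized H\'enon maps define Dloussky germs. Each $F^{[k]}$ is a cyclic permutation of this product, so the condition is sufficient by Theorem~\ref{dlou}.

Assume now that $S_F$ and $S_G$ are biholomorphic. Theorem~\ref{dlou} provides $l\in\intent{0}{n-1}$ and a local biholomorphism $\theta$ such that the germs
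\[\phi=\pi_1\circ\dots\circ\pi_l\circ\theta,\qquad\psi=\theta^{-1}\circ\pi_{l+1}\circ\dots\circ\pi_n\]
satisfy $\psi\circ\phi=G$ and $\phi\circ\psi=F$. By Lemma~\ref{jac}, with $F$ and $G$ exchanged, $\mu(\phi^*\omega)=3$. Write
\[\pi_1\circ\dots\circ\pi_l=F_N\circ\dots\circ F_{k+1}\circ\rho,\]
where $k\in\intent{1}{N}$ and $\rho$ is the composition of the $j$ leftmost blow-up germs of $F_k$, with $0\leq j\leq2\deg F_k-2$. Each $F_i$ multiplies $\omega$ by a constant, so $\mu(\rho^*\omega)=\mu(\phi^*\omega)=3$. Lemma~\ref{factor} forces $j=0$, which means that $G=\theta^{-1}\circ F^{[k]}\circ\theta$ near $I^-$.
\end{proof}

\section{Conjugacies between germs at infinity}\label{secgerm}

Theorem~\ref{main} follows at once from Proposition~\ref{reduction} and the next statement, applied to $F^{[k]}$ and $G$.

\begin{thm}[Bacher~{\cite[Theorem~4.1]{Bac}}]\label{germ}
For generalized H\'enon maps, conjugacy near infinity is equivalent to affine conjugacy.
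\end{thm}

One direction is immediate. An affine conjugacy extends to an automorphism of $\PP^2$ preserving $L$. It fixes $I^-$, since both maps send a generic point of $L$ to $I^-$.

For the other direction, fix generalized H\'enon maps $F$, $G$ and a germ of biholomorphism $\phi$ of $(\PP^2,I^-)$ such that $\phi\circ F=G\circ\phi$. Lemma~\ref{jac}, with $\psi=F\circ\phi^{-1}$, gives $\phi^*\omega=J\omega$ for some $J\in\C^*$. In particular, $\phi$ preserves the polar set $L$ of $\omega$, so $t\circ\phi=t\cdot\text{unit}$. Comparing the orders of $t\circ\phi\circ F$ and $t\circ G\circ\phi$ along $L$, we see from~\eqref{local} that $F$ and $G$ have the same degree $D$.

From now on, components, sums and norms of points of $\C^2$ refer to the coordinates $(z,w)$. Thus, outside $L$,
\[\phi=(\phi_1,\phi_2)=(zu,zv),\]
where $u=t/(t\circ\phi)$ is a unit and $v=u\cdot(s\circ\phi)$ is a holomorphic germ vanishing at $I^-$.

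\begin{lem}\label{affine}
There is an affine automorphism $A(z,w)=(\alpha z+\beta,\gamma w+\delta)$ such that, near $I^-$,
\[\phi-A=\left(O(|t|+|s|),\,O(|t|+|s|^2)\right).\]
\end{lem}

\begin{proof}
Set $\alpha=u(0,0)\neq0$. The first component of $\phi\circ F=G\circ\phi$ is
\[Q_F\cdot(u\circ F)=Q_G(zu,zv).\]
Multiply by $t^D$ and restrict to $t=0$. Since $F$ collapses $L$ onto $I^-$, we get from~\eqref{shape} that $c_F\alpha=c_G\,u(0,s)^D$. Hence $u(0,s)$ is constant, and $u=\alpha+th$ for a holomorphic germ $h$. So $\phi_1=\alpha z+h$, which is the first estimate, with $\beta=h(0,0)$.

Next, $\partial_w=t\partial_s$ and $\partial_z=-tE$, where $E=t\partial_t+s\partial_s$. Therefore
\[J=\partial_z\phi_1\,\partial_w\phi_2-\partial_w\phi_1\,\partial_z\phi_2=(\alpha-t\,Eh)\,\partial_sv-t\,(\partial_sh)\,(v-Ev).\]
The germs $Eh$, $v$ and $Ev$ vanish at the origin. Setting $\gamma=J/\alpha\neq0$, we obtain
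\[\partial_sv=\gamma+O\left(|t|^2+|ts|\right).\]
Integrate with respect to $s$, starting from $v(t,0)=\delta t+O(|t|^2)$, where $\delta=\partial_tv(0,0)$. This gives $v=\gamma s+\delta t+O(|t|^2+|ts^2|)$, and the second estimate follows on dividing by $t$.
\end{proof}

At a point $F(p)$, these errors are small enough to remain negligible after applying $G^{-1}$. This is the content of the next lemma.

\begin{lem}\label{taylor}
For every $C>0$, there is $C'>0$ with the following property. If $r\geq1$ and $q,\eps\in\C^2$ satisfy $\|q\|\leq Cr$, $|\eps_1|\leq Cr^{-D/2}$ and $|\eps_2|\leq Cr^{-D}$, then
\[\left\|G^{-1}(G(q)+\eps)-q\right\|\leq C'/r.\]
\end{lem}

\begin{proof}
As $G^{-1}$ is polynomial, Taylor's formula is a finite sum:
\[G^{-1}(G(q)+\eps)=\sum_{i,j\geq0}\frac{\eps_1^i\eps_2^j}{i!\,j!}\,T_{ij}(q),\qquad T_{ij}=\left(\partial_z^i\partial_w^jG^{-1}\right)\circ G,\qquad T_{00}=\mathrm{id}.\]
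For any $f\in\C[z,w]$, the chain rule gives
\[d(f\circ G)\wedge dR_G=\Jac(G)\left((\partial_zf)\circ G\right)\omega,\qquad dQ_G\wedge d(f\circ G)=\Jac(G)\left((\partial_wf)\circ G\right)\omega.\]
By~\eqref{shape}, and with the convention $\deg0=-\infty$, it follows that
\begin{align*}
\deg\left((\partial_zf)\circ G\right)&\leq\deg(f\circ G)+D/2-2,\\
\deg\left((\partial_wf)\circ G\right)&\leq\deg(f\circ G)+D-2.
\end{align*}
Hence $\deg T_{ij}\leq1+i(D/2-2)+j(D-2)$, and the term of index $(i,j)$ in the sum is $O(r^{1-2i-2j})$. This is $O(1/r)$ for every term except the first one, which is $q$.
\end{proof}

\begin{proof}[End of proof of Theorem~\ref{germ}]
Let $p=(z,w)\in\C^2$ tend to $I^-$, and set
\[r=|z|,\qquad q=\phi(p),\qquad\eps=A(F(p))-\phi(F(p)).\]
Then $\|q\|=O(r)$ and $G(q)+\eps=A(F(p))$. By~\eqref{local}, the coordinates $t$ and $s$ of $F(p)$ are $O(r^{-D})$ and $O(r^{-D/2})$ respectively. Lemma~\ref{affine}, applied at $F(p)$, gives $\eps_1=O(r^{-D/2})$ and $\eps_2=O(r^{-D})$. So, by Lemma~\ref{taylor},
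\[G^{-1}\circ A\circ F(p)-\phi(p)=O(1/r).\]
Lemma~\ref{affine}, applied at $p$, gives $\phi(p)-A(p)\to0$. Thus the polynomial map
\[\Delta=G^{-1}\circ A\circ F-A\]
tends to $0$ at $I^-$. In particular, it is bounded on $\{|z|>1/\kappa,\ |w|<\kappa|z|\}$ for some $\kappa>0$, hence constant on each line $\{w=\lambda z\}$ with $|\lambda|<\kappa$. These lines all contain the origin of $\C^2$, and their union has non-empty interior. So $\Delta$ is constant, and its limit at $I^-$ shows that $\Delta=0$. That is, $A\circ F=G\circ A$.
\end{proof}

\end{document}
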